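\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cD{\mathcal D}
\def\cC{\mathcal C}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\fdem}{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}

\title{Speeds, uniqueness and wakes of travelling waves for a population structured by space and by a phenotypical trait}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a nonlocal reaction-diffusion equation for a population invading a linear environmental gradient. For confining growth rates, Alfaro, Coville and Raoul showed that travelling waves exist exactly for the speeds $c\ge c^*$. We drop the confinement and find the optimal range of speeds. It has three regimes, and in one of them there is no slowest wave. In the confining case we prove, for every slope of the gradient, that waves are unique above an explicit speed. We also show that fast waves converge to the steady state when competition depends only on the trait of the competitor. Neither property extends to all $c\ge c^*$: both can fail at $c^*$, even for a constant competition kernel.
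\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

This paper deals with the equation
\begin{equation}\label{eq0}
\partial_t n-\Delta_{x,y}n=\Big(r(y-Bx\cdot e)-\int_\R k(y-Bx\cdot e,y'-Bx\cdot e)\,n(t,x,y')\,dy'\Big)n,
\end{equation}
where $x\in\R^d$, $y\in\R$, $e$ is a unit vector and $B\ge0$. The unknown is the density of individuals with position $x$ and trait $y$. They move and mutate by diffusion, and they compete, through the kernel $k$, with all individuals at the same position. Their growth rate $r$ depends on the gap between their trait and the value $Bx\cdot e$, so that $B$ is the slope of the environmental gradient. The competition term destroys the comparison principle.

Travelling waves for \eqref{eq0} were constructed by Alfaro, Coville and Raoul \cite{ACR}, for growth rates tending to $-\infty$ at least quadratically. Their theorem does not address uniqueness, and they left open the behaviour behind the front. Berestycki, Jin and Silvestre \cite{BJS} answered both questions when $B=0$ and $k(z,z')=K(z')$. In that case the variables separate, and for each admissible speed there is a single wave, which converges to the steady state. Other results on the wake with $B=0$, or for related systems, are due to Girardin \cite{Gir} and to Girardin and Griette \cite{GG}.

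For $B>0$ the variables do not separate. Spreading speeds were obtained in \cite{ABR}, again for $r\to-\infty$, and accelerating invasions in \cite{Pel}. We refer to \cite{AP} for nonlinear gradients and for an account of the subject. We know of no published result, for $B>0$, on the uniqueness of the waves, on their wake, or on their existence for bounded $r$. These are the three questions considered here.

\subsection{Assumptions and main results}

Set $\beta:=\sqrt{1+B^2}$. The function $n=u(x\cdot e-ct,y-Bx\cdot e)$ solves \eqref{eq0} if and only if
\begin{equation}\label{tw}
\cL u+\big(r(z)-W(x,z)\big)u=0\ \text{ in }\R^2,\qquad W(x,z):=\int_\R k(z,z')u(x,z')\,dz',
\end{equation}
where $\cL u:=u_{xx}-2Bu_{xz}+\beta^2u_{zz}+cu_x$. We write
$$
R:=\sup r,\qquad \Lambda:=\sup\Big\{\int_\R r\varphi^2-\beta^2\varphi'^2:\ \varphi\in C_c^\infty(\R),\ \int_\R\varphi^2=1\Big\},\qquad c^*:=\frac{2\sqrt\Lambda}{\beta}.
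$$
In the notation of \cite{ACR}, $\Lambda=-\lambda_\infty^0$. The following is assumed throughout.

\begin{ass}[The coefficients]\label{hyp}
The functions $r$ and $k$ are locally H\"older continuous, $0<k^-\le k\le k^+$, and $\Lambda>0$. There is $\rho>0$ such that
$$
r\le\rho\ \text{ outside a bounded interval},\qquad k^+\rho<k^-\Lambda .
$$
We call $r$ \emph{confining} if $r(z)\le\delta^{-1}-\delta z^2$ for some $\delta>0$.
\end{ass}

For constant $k$, the condition on $\rho$ just says that $\limsup_{|z|\to\infty}r<\Lambda$. If $r$ is confining, any small $\rho$ will do, and we denote by $\Gamma$ the positive solution of $\beta^2\Gamma''+r\Gamma=\Lambda\Gamma$ with $\int\Gamma^2=1$.

\begin{defi}[Waves]\label{def}
A wave with speed $c\in\R$ is a positive solution $u$ of \eqref{tw}, in $W^{2,q}_{loc}$ for all $q<\infty$, whose mass $N(x):=\int_\R u(x,z)\,dz$ is bounded, and such that
$$
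\lim_{x\to+\infty}N(x)=0,\qquad \liminf_{x\to-\infty}u(x,0)>0.
$$
\end{defi}

By \cite[Theorem 1.4]{ACR}, if $r$ is confining, then there is a wave for every $c\ge c^*$, and for $0\le c<c^*$ there is no wave dominated by an integrable function of $z$. We shall use the existence part of this statement.

Our first result removes the confinement. Define
$$
\cC_\rho:=\begin{cases}
[c^*,\infty)&\text{if }\ \rho\le\dfrac{\Lambda}{1+B^2},\\[8pt]
[2\sqrt\rho,\infty)&\text{if }\ \dfrac{\Lambda}{1+B^2}<\rho<\dfrac{1+B^2}{1+2B^2}\,\Lambda,\\[8pt]
(c^{**},\infty)&\text{if }\ \dfrac{1+B^2}{1+2B^2}\,\Lambda\le\rho<\Lambda,
\end{cases}
\qquad c^{**}:=\frac{\beta^2\Lambda-\rho}{\beta B\sqrt{\Lambda-\rho}}.
$$

\begin{theo}[Admissible speeds]\label{th:speeds}
\begin{description}
\item $(i)$ There is a wave for every $c\in\cC_\rho$.
\item $(ii)$ There is no wave with speed $c\in(-\infty,c^*)$.
\item $(iii)$ If $r\ge\rho$ on $\R$, then the set of speeds of waves is exactly $\cC_\rho$.
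\end{description}
\end{theo}

Thus the dichotomy of \cite{ACR} holds as soon as $r\le\Lambda/(1+B^2)$ near infinity and Assumption \ref{hyp} is met. For $B>0$ the constant $\Lambda/(1+B^2)$ cannot be increased.

To state our uniqueness result, let $\kappa\ge0$ be such that
\begin{equation}\label{kappa}
\iint k(z,z')f(z)f(z')\,dz\,dz'\ge-\kappa\|f\|_{L^1}^2\quad\text{for all }f\in L^1(\R).
\end{equation}
One can always take $\kappa=(k^+-k^-)/2$. One can take $\kappa=0$ if $k$ is positive semidefinite, in particular if it is constant.

\begin{theo}[Fast waves]\label{th:fast}
Let $r$ be confining and let $B\ge0$ be arbitrary.
\begin{description}
\item $(i)$ For every $c\ge2\sqrt{R\max(1,2\kappa/k^-)}$, there is exactly one wave with speed $c$, up to translations in $x$.
\item $(ii)$ If $k(z,z')=K(z')$, there is $\bar c$ such that, for $c\ge\bar c$, this wave satisfies $u(x,\cdot)\to\Lambda\Gamma/\int K\Gamma$ uniformly as $x\to-\infty$.
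\end{description}
\end{theo}

In view of \cite{BJS}, one would like both conclusions to hold for all $c\ge c^*$, at least for constant $k$. This is false.

\begin{theo}[Slow waves]\label{th:slow}
Let $\theta\ge1$, and consider the following two properties.
\begin{description}
\item $(a)$ There is a continuum of waves with speed $\theta c^*$, no two of which are translates of each other.
\item $(b)$ There is a wave with speed $\theta c^*$ such that $u(x,0)$ has no limit as $x\to-\infty$.
\end{description}
For every $B>0$, each of them holds for some $r(z)=1-Az^2$ and some smooth kernel $k(z,z')=K(z')$. For every large enough $B$, each of them holds for $k\equiv1$ and some smooth confining $r$.
\end{theo}

In particular, $B=0$ is the only slope for which the theorem of \cite{BJS} is true.

\subsection{Comments}

{\bf On the speeds.} The mode that drives the wave along the cline $z=0$ acts as a source of maladapted individuals. In the third regime, the waves with speeds slightly below $c^{**}$ are ruled out because this source decays too slowly. A speed created by one component feeding another is known as an anomalous speed in reducible systems \cite{WLL,Hol}. Here it appears in a single equation.

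\vskip5pt\noindent{\bf On the fast waves.} We show that the squared Hellinger distance between two waves, taken in the trait variable, satisfies a scalar differential inequality in $x$. The use of a positive semidefinite kernel to control a distance between solutions is classical in selection dynamics, see \cite{JR}. The bootstrap on decay rates is in the spirit of \cite{DK}. Part $(ii)$ is a counterpart of a result of \cite{AC} on the nonlocal Fisher-KPP equation, and its last step uses a test function from \cite{BNPR}.

\vskip5pt\noindent{\bf On the slow waves.} Along a gradient, competition between traits becomes competition between distant points of the cline. We use this to reduce \eqref{tw}, up to a small error, to a Fisher-KPP equation with a shifted argument. For the scalar equation, non-uniqueness was discovered in \cite{HKNT} and oscillating waves were studied in \cite{HT}. We need versions of these phenomena that survive a perturbation, and we prove them directly.

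\vskip5pt\noindent{\bf On what remains open.} We do not claim that the threshold in Theorem \ref{th:fast} $(i)$ is optimal, and $\bar c$ is not explicit. When $B>0$, $r=1-Az^2$ and $k$ is constant, our results do not decide uniqueness for $c^*\le c<2$, nor convergence for $c<\bar c$.

\vskip5pt\noindent{\bf Organization of the paper.} Section \ref{s:bio} interprets the results, and Section \ref{s:est} collects a priori estimates. Theorems \ref{th:speeds}, \ref{th:fast} and \ref{th:slow} are proved in Sections \ref{s:speeds}, \ref{s:fast} and \ref{s:slow} respectively.

\section{Biological interpretation of the results}\label{s:bio}

The standard example is $r(z)=1-Az^2$ with constant $k$. It gives an arbitrarily large death rate to badly adapted individuals. If the cost of maladaptation is bounded, one may take instead $r(z)=\max(1-Az^2,\rho)$ with $0<\rho<1$. Then $\Lambda>\rho$, and Theorem \ref{th:speeds} gives the exact set of speeds.

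For small $\rho/\Lambda$, the slowest wave is set by adaptation along the cline. For intermediate values, it is set by individuals that spread at their own Fisher speed $2\sqrt\rho$ without adapting. For $\rho/\Lambda$ close to $1$, the two mechanisms interact, and $c^{**}$ can be much larger than both speeds.

In the standard example, Theorem \ref{th:fast} gives uniqueness for $c\ge2$, whatever the slope. This is the Fisher speed of a population that is perfectly adapted everywhere. Theorem \ref{th:slow} shows that, for other growth rates, a slower invasion of a steep gradient can leave permanent spatial oscillations, although competition ignores the trait.

\section{A priori estimates}\label{s:est}

We often use the variables $(\xi,z)$, where $\xi:=x+bz$ and $b:=B/\beta^2$. The function $v(\xi,z):=u(x,z)$ solves
\begin{equation}\label{eqv}
\cD v+\beta^2v_{zz}+\big(r(z)-W(\xi-bz,z)\big)v=0,\qquad \cD:=\beta^{-2}\partial_{\xi\xi}+c\,\partial_\xi .
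\end{equation}
We have $\cD e^{-\nu\xi}=-E(\nu)e^{-\nu\xi}$ with $E(\nu):=c\nu-\nu^2/\beta^2$. For $c\ge c^*$, we denote by $\mu\le\mu'$ the roots of $E=\Lambda$. Note that $0<\mu\le\beta\sqrt\Lambda\le\beta^2c/2\le\mu'$.

\subsection{The mass}

\begin{lem}[Bounds on the mass]\label{l:mass}
Let $u>0$ solve \eqref{tw}, with $N$ bounded. Then $N$ is continuous and, in the sense of distributions,
\begin{equation}\label{mass}
N''+cN'+\int_\R(r-W)u\,dz=0.
\end{equation}
Moreover $N\le R/k^-$, $|N'|\le C$ and $u(x,z)\le C\sup_{|x'-x|\le1}N(x')$. For every $L$,
\begin{equation}\label{harnack}
C_L^{-1}u(x,0)\le u(x',z)\le C_Lu(x,0),\quad|\nabla u(x',z)|\le C_Lu(x,0)\quad\text{if }|x'-x|,|z|\le L.
\end{equation}
The constants depend only on $B$, $c$, $k^\pm$, $R$ and, for $C_L$, on $L$ and $\sup_{|z|\le L+1}|r|$.
\end{lem}

\proof Since $\cL u+Ru\ge0$, the local maximum principle \cite[Theorem 9.20]{GT} bounds $u(x,z)$ by a constant times the integral of $u$ over the unit disc centred at $(x,z)$. This gives the bound on $u$. It also gives an integrable majorant of $u(x,\cdot)$, locally uniformly in $x$, so $N$ is continuous.

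Fix an even cut-off function $\chi_0$, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Integrate \eqref{tw} against $\chi_0(z/n)$ and let $n\to\infty$, using monotone convergence for $(R-r)u$. This gives \eqref{mass}, hence $N''+cN'+(R-k^-N)N\ge0$. A bounded solution of this inequality is Lipschitz continuous, because $(N'+cN)'$ is bounded from below. A limit of its translates attains the value $\sup N$, and the maximum principle gives $\sup N\le R/k^-$.

Now $W\le k^+R/k^-$, and \eqref{harnack} follows from the Harnack inequality and gradient estimates.\fdem

\subsection{The projection on the principal eigenfunction}

\begin{lem}[A Riccati equation]\label{l:ric}
Let $0<m\le m'$ and $0\le\omega\le M$. Let $y>0$ solve $y''+(m+m')y'+mm'y=\omega y$ on an interval $(-\infty,T)$, with $y=O(e^{-m\xi})$ as $\xi\to-\infty$. Then $\zeta:=m+y'/y$ satisfies
\begin{equation}\label{ric}
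\zeta'=\omega-\zeta(\zeta+m'-m),\qquad0\le\zeta\le\sqrt M.
\end{equation}
\end{lem}

\proof The equation is a direct computation. If $\zeta>\sqrt M$ somewhere, then $\zeta$ blows up at a finite distance to the left. Next, $e^{m'\xi}\zeta y$ is nondecreasing. If $\zeta(\xi_0)<0$, we get $(e^{m\xi}y)'\le-c_0e^{(m-m')\xi}$ for $\xi<\xi_0$, with $c_0>0$. Then $e^{m\xi}y$ is unbounded at $-\infty$, a contradiction.\fdem

When $r$ is confining, $\Gamma$ decays faster than any exponential. For a wave $u$ we then have
\begin{equation}\label{eqU}
\cD U+\Lambda U=F,\qquad\text{where }\ U(\xi):=\int_\R v\Gamma\,dz,\quad F(\xi):=\int_\R W(\xi-bz,z)\,v\Gamma\,dz .
\end{equation}

\begin{lem}[Estimates in the confining case]\label{l:conf}
Let $r$ be confining and let $u$ be a wave with speed $c\ge c^*$. For every $m>0$,
$$
|U'|\le CU,\quad v\le C_mU(\xi)e^{-m|z|},\quad N\le CU,\quad U\le C,\quad\liminf_{\xi\to-\infty}U\ge\frac1C,
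$$
with constants independent of $c$ and $u$. If $c>c^*$, there are $a,\eta>0$ such that $U\le ae^{-\mu\xi}$ on $\R$ and $U=ae^{-\mu\xi}(1+O(e^{-\eta\xi}))$ as $\xi\to+\infty$.
\end{lem}

\proof Let $M:=k^+R/k^-$. The function $U$ is bounded and $0\le F\le MU$. Lemma \ref{l:ric}, with $\omega=\beta^2F/U$, gives $|U'|\le CU$. Also $\cD U\le MU$, so that $e^{t\cD}U\le e^{Mt}U$.

Let $A:=M+\beta^2m^2+1$, and choose $L$ such that $r\le-A$ for $|z|\ge L$. Then
$$
(A-\cD-\beta^2\partial_{zz})v\le(A+R)\mathbf 1_{\{|z|\le L\}}v\le C_m\mathbf 1_{\{|z|\le L\}}v\Gamma .
$$
The heat kernel of $\beta^2\partial_{zz}$ is at most $Ct^{-1/2}e^{\beta^2m^2t-m|z-z'|}$. Since $v$ is bounded, we may invert the operator on the left, and we obtain
$$
v\le C_me^{-m|z|}\int_0^\infty t^{-1/2}e^{(\beta^2m^2-A)t}\,e^{t\cD}U\,dt\le C_mUe^{-m|z|}.
$$
As $U(x+bz)\le e^{C|z|}U(x)$, a large $m$ gives $N\le CU$, and then $F\le CU^2$.

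Splitting the $z$ axis into unit intervals, we find $\int_\xi^{\xi+1}U\le C\sup N$, whence $U\le C$. Next, $\liminf_{-\infty}U>0$, because $u(\xi,0)\le CU(\xi)$. We apply $\cD U\le(CU-\Lambda)U$ to a limit of translates that attains this lower limit, and we get $\liminf_{-\infty}U\ge\Lambda/C$.

Finally, $U(+\infty)=0$ by Lemma \ref{l:mass}. If $c>c^*$, the function $\zeta=\mu+U'/U\ge0$ satisfies $\zeta'\le CU-(\mu'-\mu)\zeta$, so it tends to $0$. Hence $U$ decays exponentially, and then so does $\zeta$. Since $(\ln(e^{\mu\xi}U))'=\zeta$, the lemma follows.\fdem

\section{The admissible speeds}\label{s:speeds}

In this section, for $c\ge2\sqrt\rho$, we denote by $\nu$ the smallest root of $\nu^2-c\nu+\rho=0$, and we set $d:=c-2\nu\ge0$.

\begin{lem}[The set $\cC_\rho$]\label{l:C}
A speed $c$ lies in $\cC_\rho$ if and only if $c\ge\max(c^*,2\sqrt\rho)$ and $\mu>\nu$.
\end{lem}

\proof We have $c=c(\mu):=\mu/\beta^2+\Lambda/\mu$, a decreasing function of $\mu\in(0,\beta\sqrt\Lambda]$. Let $\rho_1:=\beta^2\Lambda/(1+2B^2)$. The inequality $\mu\le\nu$ means that $\mu\le c/2$ and $\mu^2-c\mu+\rho\ge0$, that is
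$$
\mu^2\le\rho_1\quad\text{and}\quad B^2\mu^2\ge\beta^2(\Lambda-\rho).
$$
These conditions are incompatible if $\rho<\rho_1$, which settles the first two regimes. If $\rho\ge\rho_1$, the first condition follows from $c\ge2\sqrt{\rho_1}=c(\sqrt{\rho_1})$. The second one reads $c\le c(\beta\sqrt{\Lambda-\rho}/B)=c^{**}$, and $c^{**}\ge2\sqrt\rho$.\fdem

Let $\Lambda_L$ be the principal Dirichlet eigenvalue of $\beta^2\partial_{zz}+r$ on $(-L,L)$, with eigenfunction $\Gamma_L>0$. Then $\Lambda_L\nearrow\Lambda$ as $L\to\infty$. We set $U_L(\xi):=\int_{-L}^Lv\Gamma_L\,dz$. By \eqref{harnack}, $U_L(\xi)$ is comparable to $u(\xi,0)$ and $|U_L'|\le CU_L$. In the integration by parts, the boundary terms have a good sign, so that
\begin{equation}\label{UL}
\cD U_L+(\Lambda_L-w)U_L\le0\quad\text{at every $\xi$ such that $W\le w$ on }[\xi-bL,\xi+bL]\times\R .
\end{equation}

\subsection{No wave is slower than $c^*$}

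Let $u$ be a wave. By \eqref{UL}, for any $\Lambda'\in(0,\Lambda)$ and $L$ large, we have $\cD U_L+\Lambda'U_L\le0$ near $+\infty$. If $0\le c<c^*$, we choose $\Lambda'>\beta^2c^2/4$, and the Sturm comparison theorem contradicts $U_L>0$.

If $c<0$, we pick a large $\xi_1$ with $U_L'(\xi_1)<0$, which is possible since $U_L\to0$. As $e^{\beta^2c\xi}U_L'$ decreases, $U_L'\le U_L'(\xi_1)$ beyond $\xi_1$. This again contradicts $U_L>0$, and proves Theorem \ref{th:speeds} $(ii)$.\fdem

\subsection{Construction of the waves}

Let $c\in\cC_\rho$ and fix $\nu'\in(\nu,\mu)$, so that $E(\nu')<\Lambda$. Choose $L$ and $\ep>0$ such that $r\le\rho$ for $|z|\ge L$ and
\begin{equation}\label{choice}
\Lambda_L-2k^+\ep>\max\big(E(\nu'),\,k^+\rho/k^-\big).
\end{equation}
The growth rate $r_j:=r-(|z|-L)_+^2/j$ is confining, and its principal eigenvalue lies in $[\Lambda_L,\Lambda)$. By \cite{ACR}, it admits a wave $u_j$ with speed $c$. By Lemma \ref{l:conf} and \eqref{choice}, the mass $N_j$ of $u_j$ is $O(e^{-\nu'x})$ at $+\infty$, with a constant that may depend on $j$. Lemma \ref{l:mass} and \eqref{UL} hold uniformly in $j$. From \eqref{mass} and \eqref{harnack} we get
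\begin{equation}\label{massrho}
N_j''+cN_j'+(\rho-k^-N_j)N_j\ge-Cu_j(x,0).
\end{equation}

\noindent{\bf Uniform decay.} We cannot have $N_j\le\ep$ everywhere. Indeed, \eqref{UL} would then give $\cD U_L\le-c_0<0$ near $-\infty$, whereas $U_L$ and $U_L'$ are bounded. After a translation, we may therefore assume that $N_j(0)=\ep$ and $N_j\le\ep$ on $\R_+$.

Then $\cD U_L+E(\nu')U_L\le0$ for $\xi\ge bL$. With $\nu'':=\beta^2c-\nu'>\nu'$, this says that $e^{\nu'\xi}(U_L'+\nu''U_L)$ is nonincreasing. Hence $u_j(x,0)\le Ce^{-\nu'x}$, uniformly in $j$.

By \eqref{massrho}, $P_j:=e^{\nu x}N_j$ satisfies $P_j''+dP_j'\ge-Ce^{-(\nu'-\nu)x}$ on $\R_+$. Since $P_j(+\infty)=0$, an integration from $+\infty$ gives $P_j'+dP_j\le Ce^{-(\nu'-\nu)x}$. Therefore
\begin{equation}\label{decay}
e^{\nu x}N_j(x)\le p(x)\quad\text{on }\R_+,
\end{equation}
where $p$ is bounded, does not depend on $j$, and tends to $0$ if $d>0$.

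\vskip5pt\noindent{\bf No loss of mass.} Along a subsequence, $u_j\to u$ and $N_j\to\bar N$ locally uniformly. Let $D:=\bar N-\int u\,dz\ge0$. For $n\ge L$, the function $T:=\int u_j(1-\chi_0(z/n))\,dz$ satisfies $T''+cT'+\rho T\ge O(1/n)$ in the sense of distributions, uniformly in $j$. Letting $j\to\infty$ and then $n\to\infty$, we find $D''+cD'+\rho D\ge0$.

Thus, with $\tilde D:=e^{\nu x}D$, the function $\tilde D'+d\tilde D$ is nondecreasing. Its limit at $-\infty$ is $0$, because $\tilde D\to0$ there. Its limit at $+\infty$ is nonpositive by \eqref{decay}. So it vanishes, and $D=0$ almost everywhere.

It follows that $u_j(x,\cdot)\to u(x,\cdot)$ in $L^1$ for almost every $x$, and that $u$ solves \eqref{tw}. Since $\bar N(0)=\ep$, the solution $u$ is nonzero, hence positive. Its mass is $\bar N$, which tends to $0$ at $+\infty$.

\vskip5pt\noindent{\bf The lower bound behind the front.} Let $U_L$ now refer to $u$. Suppose that $U_L(\xi_n)\to0$ along some sequence. By \eqref{harnack} and \eqref{massrho}, any limit of $N(\xi_n+\cdot)$ solves $N''+cN'+(\rho-k^-N)N\ge0$, and so is at most $\rho/k^-$. In view of \eqref{UL} and \eqref{choice}, there is therefore $\eta>0$ such that $\cD U_L\le0$ wherever $U_L<\eta$.

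If $U_L(\xi_1)<\eta$ and $U_L'(\xi_1)>0$, this gives $U_L'\ge U_L'(\xi_1)$ on $(-\infty,\xi_1)$, which is absurd. So $U_L'\le0$ wherever $U_L<\eta$, and $U_L\ge\min(\eta,U_L(0))$ on $\R_-$. This proves Theorem \ref{th:speeds} $(i)$.\fdem

\subsection{Optimality of the range}

Assume that $q:=r-\rho$, which now has compact support, is nonnegative. Let $u$ be a wave with speed $c$. We know that $c\ge c^*$, and we may assume $B>0$, since $\cC_\rho=[c^*,\infty)$ when $B=0$.

By \eqref{mass}, $N''+cN'+(\rho-k^+N)N\le0$. As $N\to0$, the Sturm theorem gives $c\ge2\sqrt\rho$. The argument used above for $U_L$ gives $N=O(e^{-\nu_1x})$ for every $\nu_1<\nu$. By Lemma \ref{l:C}, it remains to prove that $\mu>\nu$.

Let $w:=e^{\nu x}u$ and $P:=e^{\nu x}N$. Then $\iint Ww\le k^+\int e^{\nu x}N^2<\infty$, and \eqref{mass} yields
$$
P'(x)+dP(x)=\int_{-\infty}^x\int_\R(W-q)w .
$$
Since $P>0$, we must have $\iint qw<\infty$. Hence $f:=(q-W)w\in L^1(\R^2)$ and $P\le C(1+|x|)$. Moreover,
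$$
-\mathcal Mw=f,\qquad\mathcal M:=\partial_{xx}-2B\partial_{xz}+\beta^2\partial_{zz}+d\,\partial_x+2B\nu\,\partial_z .
$$

The drift of $\mathcal M$ is not zero. So the integral in time of its heat kernel is a positive fundamental solution $\mathcal G$ of $-\mathcal M$, which is locally integrable and tends to $0$ at infinity. The tempered distribution $w-\mathcal G*f$ is annihilated by $\mathcal M$, whose symbol vanishes only at the origin. It is therefore a polynomial. For each $x$, the integrals of $w$ and of $\mathcal G*f$ over the unit disc centred at $(x,z)$ tend to $0$ as $z\to\infty$. Hence $w=\mathcal G*f$.

We integrate this identity in $x$. The function $\int\mathcal G\,dx=(2B\nu)^{-1}\min(1,e^{-2b\nu z})$ is the Green function of $-\beta^2\partial_{zz}-2B\nu\partial_z$. Since $f\le qw$ and $q$ has compact support, $\hat w:=\int w\,dx$ satisfies
$$
0<\hat w\le C\min(1,e^{-2b\nu z}),\qquad\beta^2\hat w''+2B\nu\hat w'+q\hat w=\int Ww\,dx>0 .
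$$
Thus $\psi:=e^{b\nu z}\hat w$ decays exponentially at both ends, and $\beta^2\psi''+(r-E(\nu))\psi>0$. Testing this inequality with $\psi$ gives $E(\nu)<\Lambda$. As $\nu\le c/2\le\mu'$, this means that $\nu<\mu$. Theorem \ref{th:speeds} is proved.\fdem

\section{Fast waves}\label{s:fast}

Throughout this section $r$ is confining. We denote by $\Lambda=\sigma_0>\sigma_1\ge\cdots$ the eigenvalues of $\beta^2\partial_{zz}+r$, and by $(\Gamma_j)$ an orthonormal basis of eigenfunctions, with $\Gamma_0=\Gamma$.

\subsection{The difference of two waves}

\begin{lem}[Fast decay of the difference]\label{l:diff}
Let $u_1$, $u_2$ be waves with the same speed $c>c^*$. After a translation of $u_2$, the function $x\mapsto e^{\nu x}\|u_1(x,\cdot)-u_2(x,\cdot)\|_{L^1}$ is in $L^2(\R)$ for every $\nu\in(0,\mu')$.
\end{lem}

\proof We translate $u_2$ so that the constants $a$ of Lemma \ref{l:conf} agree. Let $g:=v_1-v_2$ and
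$$
\nu^*:=\sup\{\nu>0:\ e^{\nu\xi}g\in L^2(\R^2)\}.
$$
By Lemma \ref{l:conf}, $v_i\le C_m\min(1,e^{-\mu\xi})e^{-m|z|}$ for every $m$, so $\nu^*\ge\mu$. Interpolating with this bound by H\"older's inequality, we see that $e^{\nu\xi+m|z|}g\in L^2$ for all $\nu\in(0,\nu^*)$ and all $m$. The Cauchy-Schwarz inequality then gives the conclusion of the lemma for $\nu<\nu^*$. It remains to show that $\nu^*\ge\mu'$.

We have $\cD g+\beta^2g_{zz}+rg=f$, where $f:=W_1g+(W_1-W_2)v_2$. Here $W_1\le C\min(1,e^{-\mu x})$ and $|W_1-W_2|\le k^+\|u_1(x,\cdot)-u_2(x,\cdot)\|_{L^1}$. Hence $e^{\nu\xi}f\in L^2$ for $0<\nu<\nu^*+\mu$.

The coefficients of $g$ and $f$ in the basis $(\Gamma_j)$ satisfy $\cD g_j+\sigma_jg_j=f_j$. The interval $I_j:=\{\nu: E(\nu)>\sigma_j\}$ contains some $\nu_j$ such that $e^{\nu_j\xi}g_j$ and $e^{\nu_j\xi}f_j$ are in $L^2$. For $j\ge1$, take $\nu_j$ slightly below $\mu$. For $j=0$, take it slightly above $\mu$, which is possible because $g_0=U_1-U_2=O(e^{-(\mu+\eta)\xi})$.

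Therefore $-g_j$ is the convolution of $f_j$ with the positive Green function $G_j$ of $-\cD-\sigma_j$. This function satisfies $\int e^{\nu\xi}G_j=(E(\nu)-\sigma_j)^{-1}$ for $\nu\in I_j$. Young's inequality and a summation over $j$ give
$$
\|e^{\nu\xi}g\|_{L^2}\le\frac{\|e^{\nu\xi}f\|_{L^2}}{E(\nu)-\Lambda}<\infty\qquad\text{for }\mu<\nu<\min(\mu',\nu^*+\mu).
$$
Thus $\nu^*\ge\min(\mu',\nu^*+\mu)$, that is $\nu^*\ge\mu'$.\fdem

\subsection{Uniqueness}

Let $c$ be as in Theorem \ref{th:fast} $(i)$. Since $R>\Lambda$, we have $c>c^*$, so a wave exists. Let $u_1$, $u_2$ be two waves, translated as in Lemma \ref{l:diff}, and set
$$
\Phi:=(\sqrt{u_1}-\sqrt{u_2})^2,\qquad H(x):=\int_\R\Phi\,dz .
$$
The function $(u_1,u_2)\mapsto\sqrt{u_1u_2}$ is concave and $\cL$ is elliptic. Hence
\begin{align*}
\cL\Phi&\ge(W_1-r)u_1+(W_2-r)u_2-(W_1+W_2-2r)\sqrt{u_1u_2}\\
&=\Big(\frac{W_1+W_2}2-r\Big)\Phi+\frac12(W_1-W_2)(u_1-u_2).
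\end{align*}
We bound $r$ by $R$ and integrate in $z$, as in Lemma \ref{l:mass}. By the Cauchy-Schwarz inequality, $\|u_1-u_2\|_{L^1}^2\le2(N_1+N_2)H$. So \eqref{kappa} gives
$$
H''+cH'+\Big(R+(2\kappa-k^-)\frac{N_1+N_2}2\Big)H\ge0 .
$$
Since $N_i\le R/k^-$, the coefficient of $H$ is at most $R\max(1,2\kappa/k^-)\le c^2/4$. Therefore $e^{cx/2}H$ is convex. It is also in $L^2(\R)$ by Lemma \ref{l:diff}, because $H\le\|u_1-u_2\|_{L^1}$ and $c/2<\mu'$. Hence $H\equiv0$, which proves Theorem \ref{th:fast} $(i)$.\fdem

\subsection{Behaviour as $x\to-\infty$}

Let $k=K(z')$, so that $W$ depends only on $x$. By Lemma \ref{l:conf}, after a translation we have $1/C\le U\le C$ on $(-\infty,1]$. Set
$$
V:=W-\Lambda,\quad\tilde V:=\frac FU-\Lambda,\quad w:=v_\xi,\quad f:=\frac vU-\Gamma,\quad Z:=U\int K\Gamma-\Lambda .
$$
Then $\int f\Gamma\,dz=0$, and $v+|f|\le Ce^{-|z|}$.

The Caccioppoli inequality bounds the integral of $e^{|z|}(|\nabla v|^2+|r|v^2)$ over strips $(\xi,\xi+1)\times\R$, uniformly in $\xi$. Thus $V'(x)=\int Kw(x+bz,z)\,dz$ is uniformly locally square integrable. The same inequality, applied to the equation for $w$, then bounds the integral of $|\nabla w|^2+|r|w^2$ over these strips. These bounds justify the integrations by parts below.

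Let $\chi(\xi)$ be a cut-off function equal to $1$ on $[-T,0]$, supported in $[-T-1,1]$, with derivatives bounded independently of $T$. We denote by $\|\cdot\|$ the $L^2$ norm with weight $\chi$, on $\R$ or on $\R^2$. We write $X\lesssim Y$ if $X\le CY+O(1)$, where $C$ is independent of $c$, $u$ and $T$, and $O(1)$ is bounded as $T\to\infty$. All terms containing derivatives of $\chi$ are $O(1)$. Shifting $\chi$ by $bz$ changes it only on a set of length $O(1+|z|)$. Because of the exponential weights, this also produces only $O(1)$ errors.

\vskip5pt\noindent{\bf The derivatives are small.} Equation \eqref{eqv} reads $\cD v+\beta^2v_{zz}+(r-\Lambda)v=V(\xi-bz)v$. We multiply it by $\chi w$. On the left, all terms but $c\|w\|^2$ are $O(1)$, so that $\|w\|\lesssim c^{-1}\|V\|$.

Next, $\cD w+\beta^2w_{zz}+(r-W)w=V'(\xi-bz)v$. Multiplying by $\chi w$ and using the confinement, we get $\|zw\|^2\lesssim\|w\|^2+\|V'\|\,\|w\|$. On the other hand, $\|V'\|\lesssim\|w\|+\|zw\|$ and $\|U'\|\le\|w\|$. Therefore
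\begin{equation}\label{der}
\|U'\|+\|V'\|\lesssim\|w\|\lesssim c^{-1}\|V\| .
\end{equation}

\noindent{\bf The variables almost separate.} We have $\tilde V=\int V(\xi-bz)(\Gamma+f)\Gamma\,dz$ and $\int(\Gamma+f)\Gamma\,dz=1$. Hence $\|\tilde V-V\|\lesssim\|V'\|$. By \eqref{eqU},
$$
\cD f+\frac{2U'}{\beta^2U}f_\xi+\beta^2f_{zz}+(r-\Lambda)f=\big(V(\xi-bz)-\tilde V(\xi)\big)(\Gamma+f).
$$
Since $f$ is orthogonal to $\Gamma$, the spectral gap and the confinement give
$$
\int\big(\beta^2f_z^2+(\Lambda-r)f^2\big)dz\ge C^{-1}\int(1+z^2)f^2\,dz .
$$
Multiplying the equation by $\chi f$, we thus find
$$
\|f_\xi\|^2+\|(1+|z|)f\|^2\lesssim\|U'\|\,\|f_\xi\|+\|V'\|\,\|f\| .
$$
Finally $W(x)=\int K(z)U(x+bz)\big(\Gamma(z)+f(x+bz,z)\big)dz$, so that $\|V-Z\|\lesssim\|U'\|+\|(1+|z|)f\|$. With \eqref{der}, we arrive at
\begin{equation}\label{sep}
\|f\|+\|V-Z\|+\|\tilde V-Z\|\lesssim c^{-1}\|V\| .
\end{equation}

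\noindent{\bf Conclusion.} Multiplying $\cD U=\tilde VU$ by $\chi Z/U$ gives
$$
\int\chi\tilde VZ=-\frac{\Lambda}{\beta^2}\int\chi\frac{U'^2}{U^2}+O(1).
$$
Hence $\|Z\|\lesssim\|\tilde V-Z\|$, and \eqref{sep} yields $\|V\|\lesssim c^{-1}\|V\|$. For $c$ large, $\|V\|$ is therefore bounded as $T\to\infty$, and so are $\|Z\|$ and $\|f\|$. It follows that every limit of $v(\xi_n+\cdot,\cdot)$ with $\xi_n\to-\infty$ equals $\Lambda\Gamma/\int K\Gamma$. Elliptic estimates and the bound $v\le Ce^{-|z|}$ complete the proof of Theorem \ref{th:fast} $(ii)$.\fdem

\section{Slow waves}\label{s:slow}

We fix $\theta\ge1$ and denote by $m\le1\le m'$ the roots of $\nu^2-2\theta\nu+1=0$.

\subsection{Reduction to an equation with a shifted argument}

Let $G(p)>0$ be smooth, with $\int G^2=1$, and equal to a multiple of $e^{-p^2/2}$ for $|p|\ge L$, where $L\ge2$. Let $K$ be smooth and bounded between positive constants. For $\ep>0$ we take
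$$
r(z):=\ep^2-\frac{G''}G\Big(\frac z\beta\Big),\qquad k(z,z'):=K\Big(\frac{z'}\beta\Big),\qquad c:=\frac{2\theta\ep}\beta .
$$
Then $r$ is confining, $\Lambda=\ep^2$ and $c=\theta c^*$. Let $\ell:=\ep B$, and let $P$ be the probability measure $KG\,dp/\int KG$. We look for $u$ in the form
$$
u(x,z)=\frac{\ep^2}{\beta\int KG}\,G(p)\,h(X,p),\qquad p=\frac z\beta,\quad X=\ep\beta x+\ell p .
$$
Equation \eqref{tw} becomes
\begin{equation}\label{lin}
\mathcal Ah:=\frac{(G^2h_p)_p}{\ep^2G^2}+h_{XX}+2\theta h_X+h=w(X-\ell p)\,h,
\end{equation}
where $w(X)=\int h(X+\ell p,p)\,dP(p)$. We first regard $w$ as given. For a solution $h$ of \eqref{lin}, we now write $U:=\int hG^2dp$. Then
\begin{equation}\label{odeU}
U''+2\theta U'+U=\tilde wU,\qquad\tilde w(X):=\frac1{U(X)}\int w(X-\ell p)\,h(X,p)\,G^2dp .
\end{equation}

\begin{lem}[The linear problem]\label{l:lin}
Let $M\ge1$. There are $C_1,\ep_0>0$, depending only on $G$, $M$ and $\theta$, with the following property. For $\ep\le\ep_0$, every $\ell$ and every continuous $w:\R\to[0,M]$, equation \eqref{lin} has a positive solution such that
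\begin{equation}\label{bounds}
U(0)=1,\qquad-mU\le U'\le\sqrt M\,U,\qquad|h-U|\le C_1\ep^2(1+|p|)\,U .
\end{equation}
\end{lem}

\proof In the half-plane $\{X<n\}$, the functions $e^{\sqrt M(X-n)}$ and $e^{-m(X-n)}$ are ordered sub- and supersolutions. So there is a solution $h$ between them, with $h=1$ on $\{X=n\}$. Lemma \ref{l:ric} gives the bounds on $U'$. The function $g:=h-U$ vanishes on $\{X=n\}$ and satisfies
$$
\mathcal Ag-wg=(w-\tilde w)U,\qquad\int gG^2dp=0 .
$$

Let $\gamma>0$ be the spectral gap of $G^{-2}\partial_p(G^2\partial_p)$ in $L^2(G^2dp)$, and let $y(X)$ be the norm of $g(X,\cdot)$ in this space. Where $y>0$, we have
$$
y''+2\theta y'+(1-\gamma\ep^{-2})y\ge-MU .
$$
For small $\ep$, the function $2M\gamma^{-1}\ep^2U$ satisfies the opposite inequality. Also, $e^{-2X}$ is a supersolution of the homogeneous equation, and it dominates $y$ at $-\infty$. The maximum principle gives $y\le C\ep^2U$.

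In the variables $(X/\ep,p)$, the equation for $g$, multiplied by $\ep^2$, is uniformly elliptic. Its coefficients are bounded for $|p|\le L+1$, and its right-hand side is $O(\ep^2U)$. The local maximum principle \cite[Theorems 9.20 and 9.26]{GT} yields $|g|\le C\ep^2U$ for $|p|\le L$.

For $|p|>L$ we have $G^{-2}(G^2h_p)_p=h_{pp}-2ph_p$. Hence, for small $\ep$,
$$
(\mathcal A-w)(|p|U)\le-\ep^{-2}|p|U,\qquad(\mathcal A-w)\big(p^2(1+e^{-2X})\big)<0 .
$$
The function $p^2(1+e^{-2X})$ dominates $g$ at infinity, so the maximum principle applies in this region and gives $|g|\le C_1\ep^2|p|U$. It remains to divide $h$ by $U(0)$ and to let $n\to\infty$ along a subsequence.\fdem

Let $y_0>0$, and let $\mathcal Y$ be the set of locally Lipschitz functions $Y>0$ with $Y(0)=y_0$ and $|Y'|\le\sqrt M\,Y$. For $Y\in\mathcal Y$ and $h\ge0$ satisfying \eqref{bounds}, we define
\begin{equation}\label{defw}
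w_0(X):=\int\frac{Yh}U(X+\ell p,p)\,dP(p),\qquad w:=\min(M,w_0),
\end{equation}
and we define $\tilde w$ by the formula in \eqref{odeU}.

\begin{lem}[Choice of the coefficients]\label{l:coef}
Let $D\neq0$, $M\ge1$ and $\eta\in(0,\frac12]$. One can choose $G$, $K$ and $\ep\le\ep_0$, with $C_1\ep^2\le\frac12$, so that for all such $h$ and $Y$,
\begin{equation}\label{err}
w_0(X)\le(1+\eta)Y(X+D),\qquad\tilde w(X)=(1+e(X))\min\big(M,Y(X+D)\big)\ \text{ with }|e|\le\eta .
\end{equation}
This is possible with $G$ Gaussian for every $B>0$, and with $K\equiv1$ for every large enough $B$.
\end{lem}

\proof For a probability measure $Q$ and $a\in\R$, let
$$
I(Q,a):=\int\Big(e^{\sqrt M|\ell p-a|}\big(1+C_1\ep^2(1+|p|)\big)-1\Big)dQ(p).
$$
By \eqref{bounds}, $|w_0(X)/Y(X+D)-1|\le I(P,D)$. The function $\min(M,Y)$ also has logarithmic derivative at most $\sqrt M$ in absolute value. So the averaging that defines $\tilde w$ adds a relative error of at most $I(G^2dp,0)$. It is thus enough to make both quantities smaller than $\eta/3$. Let $\phi\ge0$ be a nonzero smooth function supported in $[-1,1]$.

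For a given $B>0$, take $G=\pi^{-1/4}e^{-p^2/2}$ and $K=1+A'\phi(p-D/\ell)$. We choose $A'$ so large that the second term carries a fraction at least $1-\ep$ of the mass of $P$. As $\ep\to0$, we have $\ell\to0$ and $\ep^2|D|/\ell\to0$, so both quantities tend to $0$.

For $K\equiv1$, take $\ep=1/B$, so that $\ell=1$, and let $G$ be proportional to
$$
a^{-3/2}\phi(p/a^3)+\phi\big((p-D)/a\big)+a^2e^{-p^2/2}.
$$
As $a\to0$, the measure $G^2dp$ tends to the Dirac mass at $0$ and $P$ tends to the Dirac mass at $D$, with uniformly Gaussian tails. We fix $a$ small, which fixes $C_1$ and $\ep_0$, and then take $B$ large.\fdem

When $G$ is Gaussian, $r(z)=1+\ep^2-z^2/\beta^2$. A dilation of $(x,z)$ puts it in the form $1-Az^2$, without changing $B$ or $c/c^*$. So Theorem \ref{th:slow} will follow if we obtain $(a)$ and $(b)$ for suitable values of $D$, $M$ and $\eta$.

\vskip5pt\noindent{\bf The fixed point.} Let $\mathcal S(w)$ be the set of positive solutions of \eqref{lin} and \eqref{bounds}. It is nonempty and convex. Let $\mathcal H$ be the closed convex hull of all the sets $\mathcal S(w)$, for locally uniform convergence. By elliptic estimates $\mathcal H$ is compact, and its elements satisfy \eqref{bounds}. The set $\mathcal Y$ is compact and convex too. By dominated convergence, the functions $w$ and $e$ in \eqref{defw} and \eqref{err} depend continuously on $(h,Y)\in\mathcal H\times\mathcal Y$.

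Let $\mathcal T:\mathcal H\times\mathcal Y\to\mathcal Y$ be continuous. The set-valued map $(h,Y)\mapsto\mathcal S(w)\times\{\mathcal T(h,Y)\}$ sends a compact convex set into itself, has nonempty convex values, and has a closed graph. By the Kakutani-Fan-Glicksberg theorem \cite{Gli}, there is $(h,Y)$ such that
\begin{equation}\label{fix}
h\in\mathcal S(w),\qquad Y=\mathcal T(h,Y).
\end{equation}
Suppose that we can show in addition that
\begin{equation}\label{goal}
Y=y_0U,\qquad Y\le M/2,\qquad Y(+\infty)=0,\qquad\inf_{\R_-}Y>0 .
\end{equation}
Then $w=w_0$ by \eqref{err}, so $y_0h$ solves the nonlinear problem. The corresponding function $u$ is a wave: we have $k^-N\le\ep^2w_0(\ep\beta x)$, and $y_0h(X,0)/Y(X)$ lies in $[\frac12,\frac32]$.

\subsection{A continuum of waves}

Here $D=-s$, with $s>0$, and $M=4$.

\begin{lem}[A family of scalar profiles]\label{l:fam}
There are $s,\eta,\tau_0,y_0>0$ with the following property. For $|\tau|\le\tau_0$ and every continuous $e$ with $|e|\le\eta$, there is a solution $Y=Y_\tau[e]\in\mathcal Y$ of
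\begin{equation}\label{adv}
Y''+2\theta Y'+Y=(1+e(X))\,Y(X-s)\,Y,
\end{equation}
with $Y\le2$, $Y(+\infty)=0$ and $\inf_{\R_-}Y>0$. It depends continuously on $e$, for locally uniform convergence. If $Y_\tau[e]$ is a translate of $Y_{\tau'}[e']$, then $\tau=\tau'$.
\end{lem}

\proof For $\psi=\ln Y$, equation \eqref{adv} reads
$$
\psi''+2\theta\psi'-\psi(\cdot-s)=f(\psi,e):=(1+e)\exp\big(\psi(\cdot-s)\big)-1-\psi(\cdot-s)-\psi'^2 .
$$
The characteristic function $\Delta(\nu):=\nu^2+2\theta\nu-\exp(-s\nu)$ has a positive root $\nu_0$. An imaginary root $i\omega$ must satisfy $\omega^4+4\theta^2\omega^2=1$, so such roots exist only for a discrete set of values of $s$.

For large $s$, the map $\zeta\mapsto\ln s-\ln(2\theta\zeta+\zeta^2/s)+2\pi i$ sends the disc $|\zeta-\ln s|\le\frac12\ln s$ into itself. A fixed point cannot be real, and it gives a root $\nu_1=\zeta/s$ of $\Delta$ with positive real part. We fix a large $s$ for which $\Delta$ has no imaginary root. Let $\varphi(X):=\mathrm{Im}\,\exp(\nu_1X)$, and choose $X_1<0$ with $\varphi(X_1)\ne0$.

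The functions $1/\Delta(i\omega)$ and $\omega/\Delta(i\omega)$ are in $H^1(\R)$. Hence the linear operator on the left has a fundamental solution $g$ with $g,g'\in L^1$. For $f\in L^\infty(\R_-)$, let $\mathcal Qf$ be $g*(f\mathbf 1_{\R_-})$ minus the linear combination of $\exp(\nu_0X)$ and $\varphi$ that has the same values at $0$ and $X_1$. Then $\mathcal Q$ is a bounded right inverse of the operator, with values in $C^1_b((-\infty,0])$.

For small $\alpha>0$ and $\eta:=\alpha^2$, we solve on $(-\infty,0]$ the equation
$$
\psi=-\alpha\big(\exp(\nu_0X)+\tau\varphi\big)+\mathcal Qf(\psi,e).
$$
On the ball of radius $\alpha^{3/2}$ in $C^1_b$ centred at the first term, $f$ is $O(\alpha^2)$ and has Lipschitz constant $O(\alpha)$. So there is a unique solution in this ball. By uniqueness and local compactness, it depends continuously on $e$.

If $\tau_0$ and $\alpha$ are small, there is $c_1>0$, independent of $\alpha$, such that
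$$
\psi\le-c_1\alpha\ \text{ and }\ \psi'\le-c_1\alpha\ \text{ on }[-s,0],\qquad\psi>-\alpha=\psi(0)\ \text{ on }(-\infty,0).
$$
We extend $Y=\exp\psi$ to $X>0$ by solving \eqref{adv} on successive intervals of length $s$. The function $y:=-Y'/Y$ satisfies
$$
y'=y^2-2\theta y+1-(1+e)Y(X-s).
$$
As long as $Y$ decreases, $0<(1+e)Y(X-s)<1-c_1\alpha/2$. So $y$ cannot leave the interval $[c_1\alpha/(8\theta),m]$, and $Y$ decreases to $0$. In particular $Y\in\mathcal Y$, with $y_0=\exp(-\alpha)$.

Finally, $0$ is the only point where $Y=y_0$, and the value $Y(X_1)$ determines $\tau$. This proves the last assertion.\fdem

We apply Lemma \ref{l:coef} with these values of $D$, $M$ and $\eta$. For $|\tau|\le\tau_0$, we take $\mathcal T(h,Y):=Y_\tau[e]$, with $e$ as in \eqref{err}, and we consider a solution of \eqref{fix}. Since $Y\le2$, equations \eqref{err} and \eqref{adv} show that $Y$ solves the same linear equation \eqref{odeU} as $U$. Hence $\exp(2\theta X)(UY'-U'Y)$ is constant. It tends to $0$ at $-\infty$, because $U=O(\exp(-mX))$ there. So $Y=y_0U$, and \eqref{goal} holds.

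We thus obtain a wave for each $\tau$, with the same $r$, $k$ and $c$. A translation of the wave translates $Y$, so different values of $\tau$ give waves that are not translates of each other. This is property $(a)$.\fdem

\subsection{A wave with an oscillating wake}

We now take $D=s$ large, $M=e^{2s}$, $\eta=\frac12$ and $y_0=\frac14\exp(-3s\sqrt M)$. We solve \eqref{fix} with $\mathcal T(h,Y):=y_0U$, and we set
$$
\psi(t):=\ln\big(4Y(-t)\big).
$$
Then $-\sqrt M\le\psi'\le1$. Also $\psi'(t)=m-\zeta(-t)$, where $\zeta:=m+Y'/Y\ge0$ solves the Riccati equation in \eqref{ric} with $\omega=\tilde w$. By \eqref{err},
$$
\tfrac12\min\big(M,Y(X+s)\big)\le\tilde w(X)\le2Y(X+s).
$$

Let $\zeta_0$ be the positive root of $\zeta(\zeta+m'-m)=\frac12$. Since $mm'=1$, we have $\zeta_0<m$. Set $v_0:=(m-\zeta_0)/2$ and $T:=1/v_0$. These numbers depend only on $\theta$, and we assume $s\ge2T+4$. We claim that, for $s$ large,
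\begin{align}
\psi\le0\ \text{ on }[t-s,t-s+T]\quad&\Longrightarrow\quad\psi'(t)\ge v_0,\label{F1}\\
\psi\ge v_0s/2\ \text{ on }[t-s,t-s+1]\quad&\Longrightarrow\quad\psi'(t)\le-5s.\label{F2}
\end{align}

In the first case, $\tilde w\le\frac12$ on $[-t-T,-t]$. There, $(\zeta-\zeta_0)'\le-(\zeta-\zeta_0)^2$ whenever $\zeta>\zeta_0$. Hence $\zeta(-t)\le\zeta_0+1/T$, which is \eqref{F1}. In the second case, $\tilde w\ge S:=e^{v_0s/2}/8$ on $[-t-1,-t]$. There, $\zeta'\ge S/2$ whenever $\zeta\le\sqrt S/2$. Hence $\zeta(-t)\ge\sqrt S/2$, which gives \eqref{F2}.

\vskip5pt\noindent{\bf The leading edge.} Since $\psi(0)=-3s\sqrt M$, we have $\psi<0$ on $[-2s,0]$. Suppose that $\psi$ has a negative zero, and let $t_*$ be the largest one. By \eqref{F1}, $\psi$ increases on $[t_*+s,0]$. So $\psi(t_*)\le\psi(0)+s\sqrt M<0$, which is absurd. Thus $\psi<0$ on $\R_-$, and \eqref{F1} gives $\psi'\ge v_0$ there. Hence $Y(+\infty)=0$.

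\vskip5pt\noindent{\bf The wake.} Call $t_0$ a starting time if $\psi(t_0)=0$ and $\psi\le0$ on $[t_0-s,t_0]$. By \eqref{F1}, $\psi$ has a first zero, and it is a starting time.

Let $t_0$ be any starting time. By \eqref{F1}, $\psi'\ge v_0$ on $[t_0,t_0+s-T]$, so $\psi\ge v_0s/2$ on $[t_0+s/2,t_0+s/2+2]$. By \eqref{F2}, $\psi'\le-5s$ on $[t_1-1,t_1]$, where $t_1:=t_0+3s/2+1$. As $\psi'\le1$, we obtain
$$
\psi\le2s\ \text{ on }[t_0,t_1],\qquad\psi(t_1)\le-2s .
$$
By \eqref{F1}, $\psi$ has a first zero $t_2$ after $t_1$, and it increases on $[t_1+s,t_2]$. Since $t_2-t_1\ge2s$, this zero is again a starting time. Moreover $\psi\ge-3s\sqrt M$ on $[t_0,t_2]$.

By induction, $-3s\sqrt M\le\psi\le2s$ on $\R_+$, so \eqref{goal} holds and we have a wave. Furthermore, $\psi$ takes the value $0$, and values at most $-2s$, at arbitrarily large times. Since $e^{2s}>3$, the function $u(x,0)$ has no limit as $x\to-\infty$. This is property $(b)$, and Theorem \ref{th:slow} is proved.\fdem

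\end{document}
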